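# Greedy Hot-Potato Routing on Meshes in Optimal Time

Claude

*Autonomous unpublished manuscript*

## Abstract

We study hot-potato routing on the $d$-dimensional mesh of side $n$, where nodes have no buffers and every packet must move in every step. An algorithm is *greedy* if it sends a packet away from its destination only when all links toward that destination are taken by advancing packets. For $d=2$, Busch, Herlihy and Wattenhofer (2000) gave a randomized greedy algorithm that routes any permutation in $O(n\log n)$ steps with high probability. For $d\ge3$, we know of no earlier near-linear bound for a greedy algorithm.

We give a randomized greedy algorithm that routes any permutation in $O(n)$ steps with high probability, for every fixed $d\ge 2$. This matches the diameter up to a constant factor. We also prove the existence of a deterministic greedy algorithm that takes $O(n\log^2 n)$ steps for $d=2$, and $O(n\log^{d+1}n)$ steps in general. The best earlier deterministic greedy bound we know for $d=2$ is $O(n^{3/2}\log n)$.

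The proof combines a family of random shortest paths of low congestion, a retry schedule that fits logarithmically many attempts into linear time, and exponential potentials that control all possible trajectories of a deflected packet at once.

## 1 Introduction

We consider packet routing in the *hot-potato model*, which goes back to Baran [Bar64]. The network is synchronous, each directed link carries one packet per step, and nodes cannot store packets in transit. When several packets compete for a link, some of them may have to be *deflected*, that is, sent away from their destinations. The model describes networks in which buffers are expensive, such as optical and on-chip networks.

The natural algorithms in this model are the *greedy* ones. We use the definition of Ben-Dor, Halevi and Schuster [BHS98]: a packet may be deflected only if every link that would bring it closer to its destination is used by another advancing packet. Such an algorithm makes no voluntary detours, so a packet that meets no other packet follows a shortest path. The same requirement makes greedy algorithms hard to analyze. A packet can neither wait nor circle until its turn comes, and its position soon depends on the entire history of the network.

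The standard benchmark is permutation routing on the mesh $[n]^d$, where the diameter gives a lower bound of $d(n-1)$ steps. Without the greedy requirement, linear time has long been known in two dimensions [FR92, NS95, Ost08], using detours or sorting. The bounds for greedy algorithms are weaker. A potential function argument in [BHS98] gives $O(n^{d-1}k^{1/d})$ steps for $k$ packets, which is $O(n^d)$ for a permutation. For $d=2$, Kunde [Kun07] improved this to $O(n^{3/2}\log n)$.

Busch, Herlihy and Wattenhofer [BHW00a] used randomization to obtain, for $d=2$, expected delivery time $O(n)$ for each individual packet. Their bound on the time until *all* packets arrive is $O(n\log n)$ with high probability. To our knowledge, it has remained open whether any greedy algorithm routes all permutations in linear time, even for $d=2$.

**Our Contributions.** We answer this question affirmatively in every fixed dimension.

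**Theorem 1.1.** *For all constants $d\ge2$ and $c\geq 1$ and all sufficiently large $n$, there is a randomized greedy hot-potato algorithm that routes any permutation on $[n]^d$ in $O(n)$ steps with probability at least $1-n^{-c}$. The same holds for packets with independent, uniformly random destinations.*

The algorithm is local. Nodes know $n$ and the current time, they exchange nothing except packets, and each packet carries $O(\log n)$ extra bits. Most of its decisions are left unspecified. In particular, the direction of every deflection may be chosen by an adversary who sees the whole past. Theorem 1.1 follows from a bound for arbitrary batches in terms of the distribution of their destinations (Theorem 3.6).

Our second result dispenses with randomness at a polylogarithmic cost.

**Theorem 1.2.** *There is a deterministic greedy hot-potato algorithm that routes every permutation on $[n]^2$ in $O(n\log^2n)$ steps. For every fixed $d\ge3$, there is one that routes every permutation on $[n]^d$ in $O(n\log^{d+1}n)$ steps.*

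This algorithm is not explicit. It uses a table of polynomial size, and we show that a random table works for all permutations simultaneously. Both of our algorithms keep state in the packet headers, so they are not *pure* greedy algorithms of the kind studied in [Kun07]. We have not optimized the constants.

**Technical Overview.** We build on the *home runs* of [BHW00a]. After a deflection, a packet may decide at random to attempt a prioritized trip along a shortest path. We call such an attempt a *flight*. If a packet attempts one flight every $\Theta(n)$ steps and each succeeds with constant probability, then the last packet needs order $n\log n$ steps. To do better, late packets must retry more and more often without saturating the network.

We fix a deadline $H=O(n)$ and define the *slack* of a packet at time $t$ as $H-t-2\cdot(\text{distance to its destination})$. A packet has *level* $j$ when its slack is about $H/2^j$, and it then launches flights with probability of order $2^j/H$. We show that only a small constant fraction of the packets at each level reach the next one. The population therefore shrinks faster than the launch probability grows, and it is exhausted after $\Theta(\log n)$ levels.

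There are two obstacles. First, the late packets may gather on a single line, where their flights would collide. Our flights therefore begin with a short random displacement, whose length decreases with the level. They then correct the coordinates in an order that keeps the congestion linear in every dimension.

Second, a packet might be steered into the way of other flights at exactly the moments when it could launch its own. We exclude this by a union bound over all walks that it could take. The factor $2$ in the slack is what makes the union bound affordable. Because of it, a packet that drops through a level in $r$ steps is deflected in at least $r/4$ of them. It thus has $\Omega(r)$ chances to launch, while there are only $(2d)^r$ walks to consider.

**Other Related Work.** Ben-Aroya, Eilam and Schuster [BES95] route $k$ packets greedily on the two-dimensional mesh in $2(k-1)+d_{\max}$ steps, where $d_{\max}$ is the largest source–destination distance. Busch, Herlihy and Wattenhofer also studied heavily congested many-to-one batches [BHW00b] and continuous injection [BHW01]. We do not address those two settings, or the torus.

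Routing through a random node in the box spanned by the two endpoints is the ROMM scheme of Nesson and Johnsson [NJ95]. Our routes are a truncated version of it with a specific order of the coordinates. Exponential potentials on a capped process, applied over phases of shrinking length, are used by Giakkoupis, Kiwi and Los [GKL24] for sorting evolving data. Fixing a random table that works for all inputs is a familiar method in conflict resolution [KG85].

**Road Map.** Section 2 defines the model, the routes and the randomized algorithm. Section 3 proves Theorem 1.1, and Section 4 proves Theorem 1.2. The Appendix contains the one concentration inequality that we need.

## 2 Preliminaries

Throughout, $d\ge2$ is fixed and $n$ is sufficiently large.

### 2.1 Routing Model

The mesh has node set $[n]^d$, and $\operatorname{dist}$ denotes the $\ell_1$ distance. A *link* is an ordered pair of adjacent nodes, the first of which is its *tail*. A *batch* is a set $Q$ of packets, where packet $q$ has destination $v_q$, and initially no node holds more packets than its degree. Thus $|Q|\le 2dn^d$. Our results for permutations apply to any batch with distinct destinations.

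Step $t$ leads from time $t$ to time $t+1$, for $t\geq0$. In each step, every packet leaves its node along a link, and no two packets use the same link. A packet is removed when it reaches its destination. It follows that a node never holds more packets than its degree.

A link is *good* for a packet if it leads closer to the packet's destination. A packet *advances* if it uses a good link, and otherwise it is *deflected*. Its distance changes by $-1$ or $+1$, respectively.

In both of our algorithms some packets are *in flight*, meaning that they carry a shortest path to their destination and are trying to follow it. Each node assigns its links as follows.

1. Every packet in flight requests the next link of its path. Each requested link is granted to one requester, according to a priority rule. The other requesters cease to be in flight.
2. The packets without a link are considered one at a time. Each takes a free good link if there is one.
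3. The remaining packets receive the remaining links.

Every link assigned in (1) or (2) is good for the packet that receives it. Hence **every algorithm of this form is greedy**. A packet may launch a flight at time $t$ only if it was deflected in step $t-1$. We call such a time an *opportunity* of the packet.

### 2.2 Flights and Trains

**Definition 2.1 (Slots, Flights and Trains).** A *slot* is a pair $(e,t)$ of a link and an integer time. The *flight* launched at time $t$ along a shortest path $e_0,\dots,e_{r-1}$ is the sequence of slots $(e_i,t+i)$, and its *arrival time* is $t+r$. A flight includes all of these slots, even if its owner abandons it.

A *leg* of a flight is a maximal run of consecutive slots with the same direction. The first slot of a leg is an *entry slot*. A *train* is a maximal sequence of slots that proceeds along a straight line at one link per step. A flight *meets* a train if they share a slot.

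The trains partition the slots, and each leg lies in one train.

**Lemma 2.2.** *Fix a train.*

*(i) All flights from a given node $u$ that meet the train have the same launch time.*

*(ii) Consider any node $v$ and any walk that moves along one link per step. Among the times at which the walk has just moved away from $v$, there is at most one at which a flight from its current node to $v$ can meet the train.*

*Proof.* By symmetry, assume that the train increases coordinate $i$. Its slots have tails $x$ and times $t_0+x_i$, where $t_0$ and the coordinates $x_k$ with $k\ne i$ are fixed.

A flight from $u$ that uses the slot with tail $x$ has $x_i\ge u_i$. Its launch time is therefore $t_0+u_i-\sum_{k\ne i}|x_k-u_k|$, which proves (i).

A flight to $v$ that uses this slot has $x_i<v_i$. Its arrival time is therefore $t_0+v_i+\sum_{k\neq i}|x_k-v_k|$, which depends only on $v$ and the train. Along a walk, the sum of the time and the distance to $v$ stays constant at each move toward $v$, and increases by $2$ at each move away from it. So flights launched at two different times of the kind in (ii) have different arrival times. ∎

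### 2.3 Random Routes

**Definition 2.3 (Routes).** Let $u\ne v$ be nodes and let $\ell\in[n]$. Put $a_k=|u_k-v_k|$, and order the coordinates by nonincreasing $a_k$, breaking ties by index. Draw independent $U_k$, uniform on $\{0,\dots,\min(a_k,\ell)\}$. The *route* $R_\ell(u,v)$ has two parts.

- The *first part* goes through the coordinates in this order, moving $U_k$ steps toward $v$ in coordinate $k$.
- The *second part* goes through them in reverse order, moving the remaining $a_k-U_k$ steps in coordinate $k$.

A route is a shortest path with at most $2d$ legs, and it is described by $O(\log n)$ bits. For a link $e$ with tail $x$ that is parallel to axis $i$, and a node $y$, define

$$
\beta_e(y)=\prod_{k\ne i:\ y_k\ne x_k}\frac1{\max\{|y_k-x_k|,\,|y_i-x_i|\}},
\qquad
\gamma_e(y)=\prod_{k\ne i:\ y_k\ne x_k}\frac1{|y_k-x_k|}.
$$

Both weights lie in $(0,1]$, and $\gamma_e$ depends only on the line that contains $e$.

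**Lemma 2.4 (Congestion of Routes).** *There is a constant $c_d$ such that the following hold for every link $e$ with tail $x$, all $u\neq v$, and all $\ell\in[n]$.*

*(i) $\ \mathbb P[e\in R_\ell(u,v)]\le\beta_e(u)\,\mathbf 1_{\|u-x\|_\infty\le\ell}+(n/\ell)^{d-1}\beta_e(v)$.*

*(ii) $\ \sum_{y:\|y-x\|_\infty\le\ell}\beta_e(y)\le c_d\,\ell$.*

*(iii) The route $R_n(u,v)$ uses a link on the line of $e$ with probability at most $\gamma_e(u)+\gamma_e(v)$. Moreover, $\sum_y\gamma_e(y)\le n(3+2\ln n)^{d-1}$.*

*Proof.* *Statement (i).* Let $e$ be parallel to axis $i$. Suppose that $e$ lies in the first part of the route with positive probability. Then $\|u-x\|_\infty\le\ell$, and $x$ agrees with $u$ in all coordinates that come after $i$ in the order. Hence every $k\ne i$ with $u_k\ne x_k$ comes before $i$, and so $a_k\ge a_i$. For such $k$ we get

$$\max\{|u_k-x_k|,|u_i-x_i|\}\le\min(a_k,\ell).$$

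The first part can contain $e$ only if $U_k=|u_k-x_k|$ for all these $k$. These events are independent, and each has probability at most $1/\min(a_k,\ell)$. Their joint probability is thus at most $\beta_e(u)$.

Now suppose that $e$ lies in the second part with positive probability. Then $x$ agrees with $v$ in all coordinates after $i$. Every $k\ne i$ with $v_k\ne x_k$ comes before $i$, so

$$\min(a_k,\ell)\ge \frac{\ell}{n}\, a_k\ge\frac \ell n\max\{|v_k-x_k|,|v_i-x_i|\}.$$

The second part can contain $e$ only if $U_k=a_k-|v_k-x_k|$ for all these $k$. This has probability at most $(n/\ell)^{d-1}\beta_e(v)$.

*Statement (ii).* Fix $y_i$ and put $h=\max\{|y_i-x_i|,1\}$. The sum over the other coordinates factorizes, and each of the $d-1$ factors is at most

$$1+2\sum_{z=1}^{\ell}\frac1{\max(z,h)}\le3+2\ln(\ell/h).$$

Each $h\in[\ell]$ arises from at most three values of $y_i$. The total is therefore at most

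$$3\sum_{h=1}^{\ell}\bigl(3+2\ln(\ell/h)\bigr)^{d-1}\le \ell\cdot 3\int_0^1\bigl(3+2\ln(1/s)\bigr)^{d-1}\,ds=:c_d\,\ell .$$

*Statement (iii).* The conditions on the $U_k$ in the proof of (i) are the same for all links on the line of $e$. For $\ell=n$, each of them has probability at most $1/a_k$, and $a_k\ge\max\{|u_k-x_k|,|v_k-x_k|\}$ whenever the route can use this line. This gives the first claim. For the second, there are $n$ values of $y_i$, and each other coordinate contributes a factor of at most $1+2\sum_{z=1}^n1/z\leq 3+2\ln n$. ∎

**Definition 2.5 (Load).** For $S\subseteq Q$, let $\beta_e(S)=\sum_{q\in S}\beta_e(v_q)$. The *load* of the batch is $M=\max_e\beta_e(Q)$.

By Lemma 2.4(ii) with $\ell=n$, a batch with distinct destinations has $M\le c_dn$.

### 2.4 Deadline Routing

The algorithm has two parameters, an integer deadline $H$ and a constant $K$. Let

$$J=\Bigl\lfloor\frac{\log_2n}{8d}\Bigr\rfloor,\qquad H_j=\frac H{2^j},\qquad p_j=\frac K{H_j},\qquad\ell_j=\Bigl\lceil\frac n{4^j}\Bigr\rceil .$$

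The *slack* of an undelivered packet $q$ that is at node $u$ at time $t$ is

$$s=H-t-2\operatorname{dist}(u,v_q).$$

The slack increases by $1$ when the packet advances, and decreases by $3$ when it is deflected. The packet has *level* $j\in\{0,\dots,J-1\}$ if $H_{j+1}<s\le H_j$, and level $J$ if $s\le H_J$.

> *Deadline Routing.* At each of its opportunities, a packet $q$ of level $j<J$ at node $u$ launches, with probability $p_j$, a flight along a fresh route $R_{\ell_j}(u,v_q)$. Links are assigned as in Section 2.1. A packet that continues along its current leg has priority over packets that request the link as an entry slot.

At most one packet can continue along its leg onto a given link, since it must have arrived on the preceding collinear link. So **a packet can lose its flight only at an entry slot, and only to another flight that contains this slot**.

All remaining choices are arbitrary. They may depend on the entire past, but not on future random draws.

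## 3 Tight Bound on the Routing Time

Fix $c\ge1$. We use the constants

$$
\theta=2^{-16d(c+d+1)},\qquad K=\frac{384}\theta,\qquad\lambda=16d\,(2+\ln 2d),
$$

$$
\varepsilon=\min\Bigl\{\frac\theta{8d},\,e^{-\lambda}\Bigr\},\qquad C=\frac{K(8dc_d+2)}\varepsilon .
$$

In this section we assume that

$$C(n+M)\le H\le n^{d+1}.$$

In particular $H\ge K(n+M)$, so $p_j\le1$ for all $j\leq J$. Also $H\ge8dn$, so every packet starts with slack at least $3H/4$. We write $z=\ln^2n$, and call a probability *negligible* if it is $n^{-\omega(1)}$.

In Section 3.1 we show that every slot is lightly used as long as the higher levels are sparsely populated. In Section 3.2 we deduce that no walk can be obstructed too often. In Section 3.3 we show that few packets pass from one level to the next, and in Section 3.4 we close the argument.

### 3.1 The Stopped Process

Let $S_j(t)$ be the set of packets that have had level at least $j$ at some time up to $t$. We aim to maintain the invariant

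$$\beta_e(S_j(t))\le\theta^jM+\sqrt n\qquad\text{for all links $e$ and all }0\le j\le J.\tag{1}$$

It holds at time $0$. Let $\tau$ be the first time $t\le H$ at which it fails, and let $\tau=H$ if there is no such time. We abbreviate $S_j=S_j(\tau)$.

We expose the randomness one *trial* at a time. There is a trial for each pair $(t,q)$ with $0\le t<H$, and the trials are ordered by time and then by packet. A trial is *live* if $t<\tau$, time $t$ is an opportunity of $q$, and the level of $q$ is less than $J$. This is determined by the history before the trial. Let $G$ be the collection of flights launched at live trials, which are exactly the flights launched before time $\tau$.

For a sum $X=\sum_\omega X_\omega$ over the trials, its *compensator* is

$$\overline X=\sum_\omega\mathbb E[X_\omega\mid\text{history before }\omega].$$

The *intensity* of a slot is the compensator of the number of flights in $G$ that contain it.

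**Lemma 3.1 (Intensity Bound).** *In every execution, every slot has intensity at most $\varepsilon$.*

*Proof.* Fix a slot whose link $e$ has tail $x$. Consider a live trial of a packet $q$ of level $j$ at node $u$. By Lemma 2.4(i), it contributes at most

$$p_j\beta_e(u)\mathbf 1_{\|u-x\|_\infty\le\ell_j}+p_j4^{(d-1)j}\beta_e(v_q),$$

and it contributes nothing if no flight from this trial can meet the slot's train. We sum the two terms separately.

By Lemma 2.2(i), only one time is relevant for each node $u$, and at that time $u$ holds at most $2d$ packets. By Lemma 2.4(ii) and $\ell_j\le2n/4^j$, the first terms add up to at most

$$\sum_{j<J}2d\,p_j\,c_d\ell_j\le\frac{8dc_dKn}H .$$

By Lemma 2.2(ii), only one trial is relevant for each packet $q$. If that trial has level $j$, then $q\in S_j(\tau-1)$. Since (1) holds at time $\tau-1$, the second terms add up to at most

$$\frac KH\sum_{j<J}2^{(2d-1)j}\bigl(\theta^jM+\sqrt n\bigr)\le\frac KH(2M+n).$$

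Here we used $\theta\le2^{-2d}$ and $2^{(2d-1)J}\le n^{1/4}$. The sum of the two bounds is at most $\varepsilon$, by the choice of $C$. ∎

The next lemma will limit the damage that a single flight can do.

**Lemma 3.2.** *Except with negligible probability, the following holds for every link $e$ and every train. The sum of $\beta_e(v_q)$ over the flights in $G$ that meet the train, where $q$ denotes the owner of the flight, is at most $2^{J+1}+z$.*

*Proof.* Each trial adds at most $1$ to this sum. By Lemma 2.2(ii), each packet has at most one trial that can contribute. The compensator is therefore at most $p_JM\le2^J$. Apply Lemma A.1(ii), and take a union bound over the links and the polynomially many trains that flights in $G$ can meet. ∎

### 3.2 Obstructions Along a Walk

Fix a destination $v$, a level $j<J$, and a walk $u_0,\dots,u_r$ that visits $u_i$ at time $t_0+i$, where $0\le t_0\le H-r$. Let

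$$D=\{i\in[r]:\operatorname{dist}(u_i,v)>\operatorname{dist}(u_{i-1},v)\}.$$

For $i\in D$, let $\nu_i$ be the law of the flight launched at time $t_0+i$ along $R_{\ell_j}(u_i,v)$. Define

$$b_i=\nu_i\bigl(\{f:\text{some flight in $G$ contains an entry slot of }f\}\bigr).$$

Thus $b_i$ is a function of $G$. It measures how badly a launch from this point of the walk would be obstructed.

**Lemma 3.3 (Few Obstructions).** *Let $\mathcal E$ be the event that $\sum_{i\in D}b_i\le r/8$ for all $v$, all $j<J$, and all such walks of length $r\ge\sqrt n$. Then $\mathbb P[\neg\mathcal E]$ is negligible.*

*Proof.* Fix $v$, $j$ and the walk. For a flight $g$ with at most $2d$ legs, let

$$h(g)=\sum_{i\in D}\nu_i\bigl(\{f:g\text{ contains an entry slot of }f\}\bigr).$$

Then $\sum_{i\in D}b_i\le X$, where $X=\sum_{g\in G}h(g)$.

The flight $g$ lies in at most $2d$ trains. By Lemma 2.2(ii), each of them can be met by flights drawn from $\nu_i$ for at most one $i\in D$. Hence $h(g)\le2d$.

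Each flight $f$ drawn from $\nu_i$ has at most $2d$ entry slots, and each of these has intensity at most $\varepsilon$. Exchanging the sum over trials with the average over $f$, we get $\overline X\le2d\varepsilon r$. Lemma A.1(i) with $\mu=2d$ now gives

$$\mathbb P[X\ge r/8]\le\exp\Bigl(e^\lambda\varepsilon r-\frac{\lambda r}{16d}\Bigr)\le(2d)^{-r}e^{-r}.$$

For each $r$, there are at most $n^{2d}HJ\,(2d)^r$ choices of $v$, $j$, $t_0$ and the walk. Summing over $r\ge\sqrt n$ proves the lemma. ∎

### 3.3 Analysis of a Single Level

Fix $j<J$. A flight is *clean* if none of its entry slots belongs to a flight launched at an earlier trial. A live trial of packet $q$ is *active* if the following three conditions hold:

- $q$ has level $j$;
- $q$ has never had a larger level;
- no earlier active trial of $q$ launched a clean flight.

Let $Y_q\in\{0,1\}$ be the number of clean flights launched at active trials of $q$. If $Y_q=1$, call this flight $f_q$. Let $Z_q=1$ if $f_q$ exists and some later flight in $G$ contains one of its entry slots, and let $Z_q=0$ otherwise. We regard $Z_q$ as a sum over trials, with its unit added at the first trial that launches such a later flight.

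Once $f_q$ is launched, its at most $2d$ entry slots are determined by the history. So Lemma 3.1 gives, in every execution,

$$Y_q\le\mathbf 1_{q\in S_j}\qquad\text{and}\qquad\overline Z_q\le2d\varepsilon\, Y_q.\tag{2}$$

The next lemma says that a packet reaches the next level only if it misses many chances to launch a clean flight, or its clean flight is spoiled afterwards.

**Lemma 3.4.** *On the event $\mathcal E$, every packet $q$ satisfies*

$$\mathbf 1_{q\in S_{j+1}}\le\frac{96}K\,\overline Y_q+Z_q .$$

*Proof.* Suppose that $q\in S_{j+1}$ and $Z_q=0$. Let $t_1\le\tau$ be the first time at which the slack of $q$ is at most $H_j/2$.

First, we claim that $Y_q=0$. Otherwise $f_q$ is launched before time $t_1$, and no other flight in $G$ contains any of its entry slots. Then $q$ follows $f_q$ until it is delivered or time $\tau$ is reached. Its slack only increases during this period, which contradicts the definition of $t_1$.

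Let $t_0<t_1$ be the last time before $t_1$ at which the slack of $q$ is at least $3H_j/4$. This time exists because the initial slack is at least $3H/4$. At all times strictly between $t_0$ and $t_1$, the packet has level $j$.

Let $r=t_1-t_0$, and let $k$ be the number of deflections of $q$ in these $r$ steps. The slack drops by $3k-(r-k)$, so $4k-r\ge H_j/4$. Since $k\le r$ and $H_j\ge n^{15/16}$, it follows that

$$r\ge\frac{H_j}{12}\ge\sqrt n\qquad\text{and}\qquad k-1\ge\frac r4 .$$

Apply the definitions of Section 3.2 to the walk of $q$ from time $t_0$ to time $t_1$, with $v=v_q$. Since $Y_q=0$, every $i\in D\setminus\{r\}$ gives an active trial, and there are at least $k-1$ of them. Given the history, the trial at time $t_0+i$ launches a clean flight with probability at least $p_j(1-b_i)$, because all earlier flights belong to $G$. Therefore, on $\mathcal E$,

$$\overline Y_q\ge p_j\Bigl(\frac r4-\frac r8\Bigr)\ge\frac K{H_j}\cdot\frac{H_j}{96}=\frac K{96}.\qquad∎$$

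We use this inequality twice: in expectation for single packets, and with high probability for the weighted counts in (1).

**Lemma 3.5 (Drop Inequalities).**

*(i) For every packet $q$ and every $j<J$,*

$$\mathbb P[q\in S_{j+1}]\le\theta\,\mathbb P[q\in S_j]+\mathbb P[\neg\mathcal E].$$

*(ii) Except with negligible probability, for every link $e$ and every $j<J$,*

$$\beta_e(S_{j+1})\le\theta\,\beta_e(S_j)+\sqrt n/2 .$$

*Proof.* *Statement (i).* A sum and its compensator have the same expectation. By Lemma 3.4 and (2),

$$\mathbb P[q\in S_{j+1}]\le\Bigl(\frac{96}K+2d\varepsilon\Bigr)\mathbb P[q\in S_j]+\mathbb P[\neg\mathcal E],$$

and the factor in parentheses is at most $\theta$.

*Statement (ii).* Fix $e$ and $j$, and put

$$Y=\sum_q\beta_e(v_q)Y_q,\qquad Z=\sum_q\beta_e(v_q)Z_q.$$

Each trial adds at most $1$ to $Y$. By Lemma A.1(iii) and (2), with probability at least $1-e^{-z}$,

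$$\overline Y\le2\beta_e(S_j)+2z.\tag{3}$$

One trial may add more to $Z$, because a new flight $g$ can spoil several flights $f_q$. However, each of those meets one of the at most $2d$ trains of $g$. So on the event of Lemma 3.2, every trial adds at most

$$\mu=2d\,(2^{J+1}+z).$$

Let $Z'$ be obtained from $Z$ by truncating the contribution of each trial at $\mu$. Then $Z'=Z$ on that event. In every execution, (2) gives $\overline{Z'}\le\overline Z\le2d\varepsilon\,\beta_e(S_j)$. Applying Lemma A.1(ii) to $Z'$, we get, except with negligible probability,

$$Z\le4d\varepsilon\,\beta_e(S_j)+\mu z.\tag{4}$$

Now multiply the inequality of Lemma 3.4 by $\beta_e(v_q)$ and sum over $q$. On $\mathcal E$, inequalities (3) and (4) yield

$$\beta_e(S_{j+1})\le\Bigl(\frac{192}K+4d\varepsilon\Bigr)\beta_e(S_j)+(1+\mu)z\le\theta\,\beta_e(S_j)+\frac{\sqrt n}2 .$$

The last step uses $2^J\le n^{1/16}$. A union bound over $e$ and $j$ completes the proof. ∎

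### 3.4 Proof of the Bound on the Routing Time

**Theorem 3.6.** *For all $d\ge2$ and $c\ge1$ there are constants $K$ and $C$ such that the following holds for all sufficiently large $n$. If a batch has load $M$ and $C(n+M)\le H\le n^{d+1}$, then Deadline Routing delivers all its packets by time $H$ with probability at least $1-n^{-c}$.*

*Proof.* Suppose that the event in Lemma 3.5(ii) occurs. Since $\beta_e(S_0)\le M$ and $\theta\le1/2$, induction on $j$ gives

$$\beta_e(S_j)\le\theta^jM+\sqrt n\qquad\text{for all $e$ and $j\le J$}.$$

That is, the invariant (1) holds at time $\tau$. By the definition of $\tau$, this forces $\tau=H$. So $\mathbb P[\tau<H]$ is negligible.

Next, iterate Lemma 3.5(i). Since $J\ge(\log_2n)/(16d)$, every packet $q$ satisfies

$$\mathbb P[q\in S_J]\le\theta^J+2\,\mathbb P[\neg\mathcal E]\le n^{-(c+d+1)}+2\,\mathbb P[\neg\mathcal E].$$

There are at most $2dn^d$ packets. Hence, with probability at least $1-n^{-c}$, we have both $\tau=H$ and $S_J=\emptyset$.

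A packet that is undelivered at time $H$ has negative slack, and so has level $J$. On the event above there is no such packet. ∎

*Proof of Theorem 1.1.* A permutation has $M\le c_dn$, so we apply Theorem 3.6 with $H=\lceil C(1+c_d)n\rceil$.

For independent uniform destinations, $\beta_e(Q)$ is a sum of independent terms in $[0,1]$. By Lemma 2.4(ii), its mean is at most $2dc_dn$. Lemma A.1(ii) and a union bound over the links give $M\le4dc_dn+z$, except with negligible probability. We then apply Theorem 3.6 with $c+1$ in place of $c$ and $H=\lceil C(2+4dc_d)n\rceil$. ∎

## 4 A Deterministic Algorithm

To handle all inputs with one choice of random bits, we need a failure probability that is exponentially small in the number of packets. We obtain it with a fixed launch probability and a different priority rule. In this section all destinations are distinct.

For $d\ge3$, we use the routes $R_n(u,v)$ and put $\Gamma=n(3+2\ln n)^{d-1}$. For $d=2$, we use the path that first corrects one fixed coordinate and then the other, and put $\Gamma=n$. In both cases a route has at most $2d$ legs. Also, every line has a weight function $\gamma\geq0$ on the nodes such that

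$$\mathbb P[\text{the route from $u$ to $v$ uses the line}]\le\gamma(u)+\gamma(v),\qquad\sum_y\gamma(y)\le\Gamma.\tag{5}$$

For $d\ge3$ this is Lemma 2.4(iii). For $d=2$, take $\gamma$ to be the indicator of the line.

### 4.1 Analysis of a Round

Let

$$\eta=e^{-24d},\qquad p=\frac{\eta}{(2d+1)\Gamma},\qquad W=\lceil24/p\rceil.$$

A *round* lasts $dn+2W=O(\Gamma)$ steps and starts with no packet in flight. After each of its first $W$ deflections in the round, a packet that has not yet launched a flight in this round launches one with probability $p$.

We order these trials by time and then by destination. The priority rule is that **the flight launched at the later trial wins**. Parts (2) and (3) of the link assignment follow a fixed deterministic rule, which depends only on the free links and on the destinations of the packets concerned.

Each deflection adds $2$ to the sum of the time and the distance to the destination. Hence every flight has its arrival time within the round. For the same reason, a packet that is undelivered at the end of the round has been deflected more than $W$ times.

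**Lemma 4.1.** *If a round starts with $k\ge1$ packets, then with probability at least $1-e^{-k}$ at most $k/2$ of them remain at its end.*

*Proof.* Let $U$ be the number of undelivered packets that never launched a flight, and let $X\le k$ be the number of launches. Each of these $U$ packets made $W$ trials, so $\overline X\ge pWU\ge24U$. By Lemma A.1(iii), with probability at least $1-e^{-2k}$ we have $\overline X<2k+4k$. In that case $U<k/4$.

Call a flight *displaced* if a flight launched at a later trial meets one of its trains. A flight that is never displaced wins every conflict, so its owner is delivered. Let $Z$ be the number of displaced flights.

Among the flights launched so far that meet a given train, all but the latest are already displaced. So each trial adds at most $2d$ to $Z$.

To bound $\overline Z$, fix a train and sum (5) over the trials, as in Lemma 3.1. By Lemma 2.2, each node accounts for at most $2d$ relevant trials, and each destination for at most one. The compensator of the number of flights that meet the train is therefore at most $p(2d\Gamma+\Gamma)=\eta$. There are at most $k$ flights, each with at most $2d$ trains, so $\overline Z\le2d\eta k$.

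Lemma A.1(i) with $\mu=2d$ and $\lambda=24d$ now gives

$$\mathbb P[Z\ge k/4]\le e^{k-3k}=e^{-2k}.$$

At most $U+Z$ packets remain, and $2e^{-2k}\le e^{-k}$. ∎

### 4.2 Proof of the Deterministic Bound

*Proof of Theorem 1.2.* A *stage* consists of $m=\lceil(4d+4)\ln n\rceil$ rounds. Draw a table with an independent entry for each triple consisting of a time within the stage, a node $u$, and a destination $v\neq u$. The entry is "do not launch" with probability $1-p$, and otherwise it is a random route from $u$ to $v$. At each trial, the packet reads the corresponding entry.

Destinations are distinct, so no entry is read twice during a stage. For a fixed starting configuration, the stage therefore has the law of $m$ consecutive randomized rounds.

Suppose that the stage starts with $k$ packets and ends with more than $k/2$. Then every round starts with more than $k/2$ packets and fails to halve their number. By Lemma 4.1, this has probability at most

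$$e^{-km/2}\le n^{-(2d+2)k}.$$

A starting configuration is specified by the positions and destinations of its $k$ packets, so there are at most $n^{2dk}$ of them. The probability that the table fails on some configuration is thus at most $\sum_{k\ge1}n^{-2k}\le2n^{-2}$.

Fix a table that fails on no configuration, and use it in every stage. The resulting algorithm is deterministic and greedy, and each stage at least halves the number of packets. After $\lfloor d\log_2n\rfloor+1$ stages none remain. The total number of steps is $O(\Gamma\log^2n)$, as claimed. ∎

## Appendix: Tools

The following exponential potential argument is standard; see Freedman [Fre73].

**Lemma A.1.** *Let $X_1,\dots,X_N$ take values in $[0,\mu]$ and be adapted to a filtration $(\mathcal F_i)$. Let $X=\sum_iX_i$ and $\overline X=\sum_i\mathbb E[X_i\mid\mathcal F_{i-1}]$. Then $\mathbb E X=\mathbb E\overline X$, and the following hold for all $y,z,\lambda>0$.*

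*(i) If $\overline X\le m$ always, then $\mathbb P[X\ge y]\le\exp\bigl((e^\lambda m-\lambda y)/\mu\bigr)$.*

*(ii) $\ \mathbb P[X\ge2\overline X+\mu z]\le e^{-z}$.*

*(iii) $\ \mathbb P[\overline X\ge2X+2\mu z]\le e^{-z}$.*

*Proof.* The first claim is the tower property. For real $\alpha$ and $x\in[0,1]$, convexity gives $e^{\alpha x}\le1+(e^\alpha-1)x$. Hence the potential

$$\Phi_k=\exp\Bigl(\frac1\mu\sum_{i\le k}\bigl(\alpha X_i-(e^\alpha-1)\,\mathbb E[X_i\mid\mathcal F_{i-1}]\bigr)\Bigr)$$

is a supermartingale with $\Phi_0=1$. Apply Markov's inequality to $\Phi_N$. For (i), take $\alpha=\lambda$. For (ii), take $\alpha=1$ and use $e-1\le2$. For (iii), take $\alpha=-1$ and use $1-e^{-1}\ge1/2$. ∎
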